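\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\PP}{\mathcal{P}_T}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\begin{document}

\title[Blocks, coprime cycles, and decomposability]{Involutive Yang--Baxter: blocks, coprime cycles, decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that if the diagonal map of an indecomposable involutive solution to the Yang--Baxter equation has pairwise coprime cycle lengths, then it is a full cycle, or a transposition on four points. In particular, we find all cycles which occur as diagonal maps of indecomposable solutions. This answers two questions of Ram\'irez and Vendramin, previously settled for nilpotent permutation groups and for prime-power sizes. The result is a special case of a criterion which also contains the decomposability theorems of Rump, of Camp-Mora and Sastriques, and of Lebed, Ram\'irez and Vendramin. The proof combines cabling with the action of the permutation brace on a primitive block system.
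\end{abstract}

\maketitle

\section{Introduction}

By a \emph{solution} we always mean a finite non-degenerate involutive set-theoretic solution to the Yang--Baxter equation. It consists of a set $X$ of finite size $n>1$ and a map
\[r\colon X\times X\to X\times X,\qquad r(x,y)=(\sigma_x(y),\tau_y(x)),\]
such that all the $\sigma_x$ and $\tau_x$ are bijections, $r^2=\Id$, and
\[(r\times\Id)(\Id\times r)(r\times\Id)=(\Id\times r)(r\times\Id)(\Id\times r).\]
The systematic study of these objects goes back to \cite{ESS,GV}.

The $\sigma_x$ generate the \emph{permutation group} $\GG=\GG(X,r)$, which is solvable \cite[Theorem 2.15]{ESS}. The solution is \emph{indecomposable} if $\GG$ is transitive on $X$, and \emph{decomposable} otherwise. A surprising amount of information on this property is carried by the \emph{diagonal map} $T\colon x\mapsto\tau_x^{-1}(x)$, a permutation of $X$ with inverse $U\colon x\mapsto\sigma_x^{-1}(x)$. Its cycle lengths are the terms of the \emph{$T$-partition} $\PP$ of $n$, and its order is denoted by $|T|$. If $\PP=(n)$, the solution is indecomposable \cite[Theorem 3.5]{RV}. It is known to be decomposable in the following cases:
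\begin{itemize}
\item $\PP=(1,\ldots,1)$ (Rump, \cite[Theorem 1]{Ru05});
\item $\PP=(n-1,1)$, or $(n-2,1,1)$ with $n$ odd, or $(n-3,1,1,1)$ with $3\nmid n$ (Ram\'irez--Vendramin, \cite[Theorems 3.10 and 3.13]{RV});
\item $\gcd(|T|,n)=1$ (Camp-Mora--Sastriques, \cite[Theorem A]{CMS});
\item $n$ is a product of two primes or $\PP$ has three terms, and some further numerical conditions hold (Lebed--Ram\'irez--Vendramin, \cite[Theorems C--F]{LRV});
\item $n$ is square-free and the terms of $\PP$ have greatest common divisor $1$ (a consequence of the main theorem of Ced\'o--Okni\'nski \cite{CO});
\item $\PP=(2,1,\ldots,1)$ with $n>4$, or $\PP=(3,1,\ldots,1)$ with $n>3$, provided that $\GG$ is nilpotent or $n$ is a prime power (Castelli--Kanrar, \cite{CK}).
\end{itemize}
The last item is a partial answer to \cite[Questions 3.18 and 3.19]{RV}, which ask for the indecomposable solutions whose diagonal map is a transposition or a $3$-cycle. The restriction $n>4$ in it is explained by the following solution, which we take from \cite{RV}.

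\begin{exa}\label{EX:four}
On $\{1,2,3,4\}$, the permutations
\[\sigma_1=(34),\qquad \sigma_2=(1324),\qquad \sigma_3=(1423),\qquad \sigma_4=(12)\]
define an indecomposable solution with $T=(23)$.
\end{exa}

In this paper we show that this example is the only exception, for cycles of any length and without any assumption on $n$ or $\GG$. More generally, we treat all $T$-partitions with pairwise coprime terms. To this end we use the \emph{cabling} operation of \cite{LRV}, which replaces $T$ with one of its powers. Cabling may destroy indecomposability, but it can be arranged to keep the group transitive on a system of blocks. Our main tool thus deals with solutions which are possibly decomposable.

\begin{thmA}\label{T:cycle}
Let $(X,r)$ be a solution whose diagonal map has exactly one non-trivial cycle $M$. Assume that there is a $\GG$-equivariant map from $X$ to a transitive $\GG$-set with more than one element. Then either $M$ is a $\GG$-orbit, or the $\GG$-orbit containing $M$ is isomorphic to the solution from Example~\ref{EX:four}.
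\end{thmA}

An indecomposable solution has a system of at least two blocks, possibly singletons, on which $\GG$ acts primitively. Since $\GG$ is solvable, the number of these blocks is a power of a prime $p$. We call any such $p$ a \emph{primitive prime} of the solution. It divides $n$.

\begin{thmA}\label{T:prime}
Let $p$ be a primitive prime of an indecomposable solution of size~$n$.
\begin{enumerate}
\item Some term of $\PP$ is divisible by $p$.
\item If $p^2\nmid n$, then every term of $\PP$ is divisible by $p$.
\item Unless $\PP=(n)$ or $\PP=(2,1,1)$, every term divisible by $p$ has a common factor $>1$ with another term.
\end{enumerate}
\end{thmA}

Here terms are counted with multiplicity. Assertion (1) is the Camp-Mora--Sastriques theorem with the prime specified; the new content lies in (2) and, above all, in (3). For instance, by (2), if $n=60$ and all terms of $\PP$ are odd, then they are all divisible by $3$, or all divisible by $5$. In Section~\ref{S:applications} we check that Theorem~\ref{T:prime} strengthens each of \cite[Theorems C--F]{LRV}. Two of these theorems impose numerical restrictions on families of partitions, and we show that these families do not occur at all.

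From (1) and (3) we get a complete answer in the coprime case.

\begin{thmA}\label{T:coprime}
A partition of $n$ with pairwise coprime terms is the $T$-partition of an indecomposable solution if and only if it is $(n)$ or $(2,1,1)$. The latter occurs only for the solution from Example~\ref{EX:four}.
\end{thmA}

In particular, an indecomposable solution with $\PP=(\ell,1,\ldots,1)$ has $\ell=n$ or $(n,\ell)=(4,2)$. The cases $\ell=2,3$ settle the two questions of \cite{RV}. For $n=36$, the theorem excludes for example $(34,1,1)$, $(30,1,1,1,1,1,1)$ and $(27,8,1)$, to which none of the criteria listed above applies.

The hypotheses cannot be dropped: \cite{RV} contains indecomposable solutions with $T$-partitions $(2,2,1,1,1,1)$ and $(3,3,1,1,1)$. One natural refinement is left open. We do not know whether the common factor in Theorem~\ref{T:prime}(3) can always be chosen among the divisors of $n$; see Corollary~\ref{C:two} and the remark after it.

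\section{Cablings and blocks}\label{S:blocks}

In this section we set up the notation and prove the first two assertions of Theorem~\ref{T:prime}. The solution $(X,r)$ is arbitrary unless stated otherwise.

The group $(\GG,\circ)$ is a \emph{brace} \cite{Ru07,CJO14}. That is, it carries an abelian group law $+$ for which $\lambda_a(c)=a\circ c-a$ defines an action of $(\GG,\circ)$ on $(\GG,+)$ by automorphisms. Moreover, the $\sigma_x$ generate $(\GG,+)$, and $\lambda_a(\sigma_x)=\sigma_{a(x)}$. For $a,c\in\GG$ and $x\in X$, put
\[a\cdot x=a^{-1}(x),\qquad a\cdot c=\lambda_a^{-1}(c).\]
We write $x$ for $\sigma_x$ whenever an element of $\GG$ is expected; this is consistent, as $a\cdot\sigma_x=\sigma_{a\cdot x}$. Thus $x\cdot x=U(x)$, and
\begin{equation}\label{E:sum}
a+c=a\circ(a\cdot c),\qquad (a+c)\cdot x=(a\cdot c)\cdot(a\cdot x).
\end{equation}
Induction gives $(kx)\cdot x=U^k(x)$ for $k\ge0$. Hence the cycle lengths of $U$ divide $|\GG|$, and the formula holds for all $k\in\Z$. Expanding $(a+ky)\cdot y$ in two ways, we get
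\begin{equation}\label{E:key}
U^k(a\cdot y)=(a+ky)\cdot y=((ky)\cdot a)\cdot U^k(y).
\end{equation}
This is a brace form of \cite[Lemma 3.8]{RV} and of its extension in \cite[Section 5]{LRV}. If $U(y)=y$, then $ky=\sigma_y^k$, and \eqref{E:key} yields the following fact, a version of which is used in \cite[Theorem 3.13]{RV}.

\begin{lem}\label{L:rotation}
Assume that $U(y)=y$, and that $z=(kx)\cdot y$ lies in a $U$-cycle of length $\ell$. Put $x_j=\sigma_y^{-j}(x)$. Then $(kx_j)\cdot y=U^j(z)$ for all $j\in\Z$. In particular, the length of the $\sigma_y$-cycle of $x$ is a multiple of $\ell$. \qed
\end{lem}

The additive subgroup $k\GG$ is stable under all the $\lambda_a$, so it is also a subgroup of $(\GG,\circ)$. This subgroup is generated by the $kx$, $x\in X$, because $a+kx=a\circ k(a\cdot x)$. By \cite[Theorems A and B]{LRV}, for $k\ge1$ the permutations $k\sigma_x$ define a solution $(X,r^{(k)})$, the \emph{$k$-cabling}, with diagonal map $T^k$. Its permutation group is therefore $k\GG$.

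Fix a prime $p$, and write $(\GG,+)=P\oplus Q$, where $P$ is the $p$-part and $Q$ the $p'$-part. These parts are also the basic tool in \cite{CJO22,CO}. The components of $a\in\GG$ are $a_p=ea$ and $a_{p'}=(1-e)a$, where $e\equiv1\pmod{|P|}$ and $e\equiv0\pmod{|Q|}$. Thus $P$ and $Q$ are a Sylow $p$-subgroup and a Hall $p'$-subgroup of $(\GG,\circ)$, generated by the $x_p$ and by the $x_{p'}$ respectively, and $\GG=P\circ Q=Q\circ P$. If the $U$-cycle of $x$ has length prime to $p$, then $x_p\cdot x=U^e(x)=x$.

\medskip
Now let $v\colon X\to V$ be an equivariant map to a primitive $\GG$-set with $|V|>1$. Its fibres $B_w=v^{-1}(w)$ will be called \emph{blocks}. By the structure of solvable primitive groups, we can view $V$ as a vector space over some $\Z/p\Z$, on which $\GG$ acts by affine maps, including all translations. We define $P$ and $Q$ using this prime. The translations form a normal $p$-subgroup of the image of $\GG$, so they are all induced by elements of $P$. By Hall's conjugacy theorem, $Q$ fixes a point of $V$. We take it as the origin, so that $Q$ acts linearly.

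Put $F(a)=a(0)\in V$. For $a,c\in\GG$ and $h\in Q$ we have
\begin{equation}\label{E:F}
F(a+c)=a(F(a\cdot c)),\qquad F(a)=F(a_p),\qquad F(\lambda_h(a))=h(F(a)).
\end{equation}
The first formula follows from \eqref{E:sum}, the second from the first, and the third from the second and $h\circ a=h+\lambda_h(a)$.

The linear parts of the elements of $P$ form a $p$-group, so they preserve a non-zero linear form $\xi$ on $V$. Then $\chi=-\xi F$ restricts to a surjective homomorphism $(P,\circ)\to\Z/p\Z$, and
\begin{equation}\label{E:chi}
\xi v(a\cdot y)=\xi v(y)+\chi(a)\qquad(a\in P,\ y\in X).
\end{equation}
Two subsets of $X$ will play a special role:
\[S=\{x\mid \chi(x)\neq0\}\ \subseteq\ D=\{x\mid F(x)\ne0\}.\]

\begin{lem}\label{L:S}
\begin{enumerate}
\item The set $S$ is non-empty. The $U$-cycle of any $x\in S$ has length divisible by $p$, and $\xi v$ is not constant on it.
\item The set $D$ is $Q$-stable. If $|V|=p$, then $D=S$. If $|V|=4$, then $|D|=\frac32|S|$.
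\end{enumerate}
\end{lem}

\begin{proof}
The $x_p$ generate $P$, and $\chi(x_p)=\chi(x)$, so $S\ne\emptyset$. For $x\in S$, \eqref{E:chi} shows that $\xi v$ takes different values at $x$ and at $x_p\cdot x=U^e(x)$. This gives (1).

The set $D$ is $Q$-stable by \eqref{E:F}. If $|V|=p$, then $\xi$ is injective. If $|V|=4$, then by primitivity $Q$ permutes the three non-zero vectors transitively. So $F$ takes each of them equally often on $D$, and exactly one of them lies in $\ker\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:prime}, assertions (1) and (2)]
Take for $V$ a primitive block system whose size is a power of $p$. Assertion (1) follows from Lemma~\ref{L:S}.

Assume that $p^2\nmid n$. Then $|V|=p$. Each $P$-orbit maps onto $V$ and has $p$-power size, so some $P$-orbit $Z$ maps bijectively onto $V$. Since $\GG=Q\circ P$ is transitive, every $Q$-orbit meets $Z$. As $S=D$ is non-empty and $Q$-stable, there is some $y\in S\cap Z$. By \eqref{E:chi}, $y_p$ acts on $Z$ as a $p$-cycle. For $x\in Z$, computing $\chi(x_p+y_p)$ in two ways gives
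\[\chi(x)+\chi(x_p\cdot y)=\chi(y)+\chi(y_p\cdot x).\]
If $x\notin S$, then $x_p$ fixes $Z$ pointwise, and this relation yields $y_p\cdot x\notin S$. So $Z\setminus S$ is a proper subset of $Z$ stable under $y_p$, and it must be empty. Hence $S=X$, and Lemma~\ref{L:S} concludes.
\end{proof}

The last lemma of this section explains why coprimality matters.

\begin{lem}\label{L:dichotomy}
Let $M$ be a $U$-cycle whose length is coprime to the lengths of all other $U$-cycles.
\begin{enumerate}
\item For $L=P$ and for $L=Q$, the set $M$ is $L$-stable or lies in a single $L$-orbit.
\item If $M$ is $P$-stable, then it is a $\GG$-orbit.
\item If $M$ is $Q$-stable and lies in a $P$-orbit $Z$, then $Z$ is a $\GG$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume that $a\cdot y\in M$ for some $a\in L$ and $y\notin M$. Let $k$ be the length of the $U$-cycle of $y$. By \eqref{E:key}, the points $U^{jk}(a\cdot y)=((jky)\cdot a)\cdot y$ lie in the $L$-orbit of $y$. They exhaust $M$, since $k$ is coprime to $|M|$.

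(2) In this case $M$ meets all the blocks. As $Q$ preserves $B_0$, the set $M$ cannot lie in one $Q$-orbit, so it is $Q$-stable, and hence $\GG$-stable. A $U$-cycle always lies in one $\GG$-orbit.

(3) This follows from $\GG=P\circ Q$.
\end{proof}

\section{One non-trivial cycle: blocks permuted by translations}\label{S:cyclic}

This section and the next one are devoted to Theorem~\ref{T:cycle}. Replacing the transitive $\GG$-set from its statement with a primitive quotient $V$, we are in the setting of Section~\ref{S:blocks}. Put $\ell=|M|$. The map $U$ fixes all points outside $M$. By Lemma~\ref{L:S}, we have $S\subseteq M$, and $\xi v$ is not constant on $M$.

We assume that $M$ is not a $\GG$-orbit. By Lemma~\ref{L:dichotomy}, it is then a proper subset of a $P$-orbit $Z$. Denote by $\Omega$ the $\GG$-orbit containing $M$. We have to identify $\Omega$ with Example~\ref{EX:four}.

Here we treat the case where \emph{$Q$ acts trivially on $V$}. Then $\GG$ induces a primitive $p$-group on $V$, so we can take $V=\Z/p\Z$ and $\xi=\Id$. Now $\chi$ is a homomorphism on the whole of $(\GG,\circ)$, and
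\begin{equation}\label{E:translation}
v(a\cdot y)=v(y)+\chi(a)\qquad(a\in\GG,\ y\in X).
\end{equation}
In particular, $S$ consists of the points which $U$ sends to a different block, and $\sigma_y$ preserves every block when $y\notin M$. A block system of this kind is also the starting point of \cite{CK} in the nilpotent case. For $y\notin M$, put
\[X_y=\{x\in X\mid x\cdot y\in M\},\qquad M^y=M\setminus B_{v(y)},\qquad t_y=|M^y|\ge1.\]
Let $N$ be the set of all $y\notin M$ with $X_y\ne\emptyset$. It is non-empty, since $M$ is not $\GG$-stable. By Lemma~\ref{L:rotation}, $X_y$ is a union of $\sigma_y$-cycles.

\medskip
\noindent\textbf{Step 1.} \emph{Take $y\in N$ and a $\sigma_y$-cycle $C\subseteq X_y$. Then $C$ has length $\ell$, lies in a block $B_c$, and contains $S\cap B_c$, which has $t_y$ elements. If $c\ne v(y)$, then $S\cap B_c=M^y$.}

\smallskip
Enumerate $C$ as $x_j=\sigma_y^{-j}(x_0)$, and put $z_j=x_j\cdot y$, so that $z_j=U^j(z_0)$. As $\sigma_y$ preserves the blocks, $C$ lies in some $B_c$. By \eqref{E:translation},
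\begin{equation}\label{E:pattern}
\chi(x_j)=v(z_j)-v(y).
\end{equation}
So $C$ contains $t_y|C|/\ell\ge t_y$ points of $S\cap B_c$. On the other hand, $S\cap B_c$ is contained in $M^y$ if $c\ne v(y)$, and is mapped into $M^y$ by $U$ if $c=v(y)$. Thus $|S\cap B_c|\le t_y$. All the claims follow.

\medskip
\noindent\textbf{Step 2.} \emph{In Step 1 one always has $c\ne v(y)$. Moreover, $p=2$, $S=M$, and $U$ exchanges the sets $S_0=M\cap B_0$ and $S_1=M\cap B_1$.}

\smallskip
The cycle $C$ meets $M$. It is not contained in $M$, because it has $\ell$ elements and lies in one block. So we may assume that $x=x_0\notin M$ and $x_1=y\cdot x\in M$. Then $x\in N$ and $y\in X_x$, and Step 1 also applies to the $\sigma_x$-cycle formed by the points $y_i=\sigma_x^{-i}(y)$. Consider
\[\Pi(i,j)=\big((ix+jy)\cdot x,\ (ix+jy)\cdot y\big)=\big(U^i(x_j),\ U^j(y_i)\big),\]
where the second equality comes from \eqref{E:key}. It shows that $\Pi$ is defined on $(\Z/\ell\Z)^2$. The two coordinates of $\Pi(i,j)$ are distinct, since $x\neq y$. By \eqref{E:sum}, the bijections
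\begin{equation}\label{E:shifts}
(x',y')\mapsto(U(x'),x'\cdot y'),\qquad (x',y')\mapsto(y'\cdot x',U(y'))
\end{equation}
of $X\times X$ send $\Pi(i,j)$ to $\Pi(i+1,j)$ and to $\Pi(i,j+1)$ respectively. Further, $\Pi(i,j)=(x,y)$ forces $x_j=x$ and $y_i=y$, that is, $i=j=0$. Hence \emph{$\Pi$ is injective}.

Put $I=\{i\mid y_i\in M\}$ and $J=\{j\mid x_j\in M\}$. Step 1 gives $|I|\ge t_x$. Let $E\subseteq(\Z/\ell\Z)^2$ be the set of pairs $(i,j)$ for which
\[\chi(ix+jy)=v(U^i(x_j))-v(x)=v(U^j(y_i))-v(y)\]
is non-zero. Since $v(x_j)=v(x)$ and $v(y_i)=v(y)$, we have $E\subseteq I\times J$ and $\Pi(E)\subseteq M^x\times M^y$. For each $i\in I$, the point $U^j(y_i)$ runs over $M$ as $j$ varies, so $|E|=|I|t_y\ge t_xt_y$. By injectivity,
\begin{equation}\label{E:bijection}
\Pi\colon E\to M^x\times M^y\quad\text{is a bijection.}
\end{equation}
As $\Pi$ avoids the diagonal, the non-empty sets $M^x$ and $M^y$ are disjoint. So $c=v(x)\ne v(y)$, and $M\subseteq B_{v(x)}\cup B_{v(y)}$. The last claim of Step 1, applied to both cycles, now gives $S=M$. Thus $U$ exchanges $M\cap B_{v(x)}$ and $M\cap B_{v(y)}$. Finally, $x_1\in S\cap B_{v(x)}$. Looking at $U(x_1)$ we find $\chi(x_1)=v(y)-v(x)$, whereas \eqref{E:pattern} gives $\chi(x_1)=v(x)-v(y)$. Hence $p=2$.

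\medskip
\noindent\textbf{Step 3.} \emph{The integer $t=\ell/2$ is odd.}

\smallskip
Changing the origin of $V$ if necessary, assume that $v(y)=0$ and $v(x)=1$. Identify $M$ with $\Z/2t\Z$ in such a way that $U$ adds $1$, and $S_0$ is the set of even residues. By \eqref{E:pattern}, the points $x_j$ lie alternately outside and inside $S=M$, and the same holds for the $y_i$. So both $I$ and $J$ are the set $S_1$ of odd residues, and $j\mapsto x_j$ and $i\mapsto y_i$ are bijections $J\to S_1$ and $I\to S_0$. Now \eqref{E:bijection} says that
\[\Pi\colon I\times J\to S_0\times S_1,\qquad(i,j)\mapsto(i+x_j,\ j+y_i)\]
is a bijection. The first coordinate vanishes for the $t$ pairs $(i,j)$ with $i=-x_j$. For these pairs, $j$ runs over $S_1$, the point $y_i$ runs over $S_0$, and $j+y_i$ runs over $S_1$. Summing, we get $\sum_{s\in S_0}s=0$, that is, $2t\mid t(t-1)$. So $t$ is odd. This is the classical argument showing that cyclic groups of even order have no complete mappings; cf.\ \cite{HP}.

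\medskip
\noindent\textbf{Step 4.} \emph{The orbit $\Omega$ has $4t$ elements.}

\smallskip
For $i=0,1$, put $N_i=N\cap B_i$ and $C_i=S_i\cup N_i$. Both sets $N_i$ are non-empty, since $y\in N_0$ and $x\in N_1$. Take any $y'\in N_i$. By Steps 1 and 2, each $\sigma_{y'}$-cycle in $X_{y'}$ lies in $B_{1-i}$ and contains $S_{1-i}$. So $X_{y'}$ is a single cycle. It alternates between $S_{1-i}$ and $t$ points outside $M$, which therefore lie in $N_{1-i}$. Thus $|N_{1-i}|\ge t$. On the other hand, any $u\in S_{1-i}$ satisfies $u\cdot N_i\subseteq S_{1-i}$, so $|N_i|\le t$. We conclude that
\begin{equation}\label{E:Xy}
|N_0|=|N_1|=t,\qquad X_{y'}=C_{1-i}\quad\text{for all }y'\in N_i.
\end{equation}
Next, any pair $(z,u)\in S_0\times S_1$ is of the form $\Pi(i,j)$ with $i,j$ odd. By \eqref{E:shifts}, we get $u\cdot z=x_{j+1}\in N_1$ and $z\cdot u=y_{i+1}\in N_0$. Also, for $u\in S_i$, \eqref{E:Xy} shows that no point of $B_i\setminus M$ is sent into $M$ by $\sigma_u^{-1}$, so the preimage of $S_{1-i}$ is $S_i$. Altogether,
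\begin{equation}\label{E:table}
u\cdot N_{1-i}=S_i,\qquad u\cdot S_{1-i}=N_i,\qquad u\cdot S_i=S_{1-i}\qquad(u\in S_i).
\end{equation}

For $w,w'\in X$, put
\[\beta(w,w')=\chi(w+w')+\chi(w)+\chi(w')=\chi(w\cdot w')+\chi(w')\in\Z/2\Z.\]
This function is symmetric, and equals $1$ when exactly one of $w'$ and $w\cdot w'$ lies in $M$. By \eqref{E:Xy} and \eqref{E:table}, it is the adjacency function of the complete bipartite graph with parts $C_0$ and $C_1$, all other points of $X$ being isolated. The function
\[\gamma(w,w',w'')=\beta(w\cdot w',w\cdot w'')+\beta(w',w'')\]
is symmetric as well. Indeed, since $\chi(w\cdot a)=\chi(w+a)+\chi(w)$, it is the sum of the values of $\chi$ at the seven non-empty subsums of $w+w'+w''$.

Take $u\in S_i$, $w\in N_i$ and $z\in S_{1-i}$. By \eqref{E:table} we have $z\cdot C_i=C_{1-i}$, so $\gamma(z,u,w)=0$. Hence $\beta(u\cdot w,u\cdot z)=\beta(w,z)=1$. As $u\cdot z\in C_i$, this gives $u\cdot w\in C_{1-i}$. Together with \eqref{E:table}, it shows that $\sigma_u$ exchanges $C_0$ and $C_1$. So $\sigma_u$ is an automorphism of our graph, and $\gamma$ vanishes as soon as one of its arguments lies in $M$.

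Any $w'\in C_0\cup C_1$ has a neighbour $u\in M$. For all $w\in X$ we then have $\beta(w\cdot u,w\cdot w')=1$, so $w\cdot w'$ is not isolated. Thus $C_0\cup C_1$ is $\GG$-stable, and it equals $\Omega$.

\medskip
We can now conclude. The set $M=S=D$ is $Q$-stable, so $\Omega=Z$ by Lemma~\ref{L:dichotomy}. Hence $4t$ is a power of $2$, and Step 3 gives $t=1$. Write $N_0=\{1\}$, $S_0=\{2\}$, $S_1=\{3\}$ and $N_1=\{4\}$. On $\Omega$, relations \eqref{E:Xy} yield $\sigma_1=(34)$ and $\sigma_4=(12)$, while \eqref{E:table} yields $\sigma_2=(1324)$ and $\sigma_3=(1423)$. This is Example~\ref{EX:four}.

\section{One non-trivial cycle: blocks permuted by affine maps}\label{S:affine}

We keep the assumptions on $M$ and the notations $\ell$, $Z$, $\Omega$ from the beginning of Section~\ref{S:cyclic}. We now suppose that \emph{$Q$ acts non-trivially on $V$}. We will reach a contradiction, which finishes the proof of Theorem~\ref{T:cycle}.

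Denote by $g_x$ the linear map induced on $V$ by $x_{p'}$. If $x\notin M$, then $x_{p'}$ fixes $x$, so $g_x$ fixes $v(x)$. Let $P_0$ be the group of those elements of $P$ which act on $V$ by translations. Each $P_0$-orbit in $X$ is evenly distributed among the blocks, and so is $Z$.

\begin{lem}\label{L:dense}
The map $x\mapsto g_x$ is constant on $P_0$-orbits, and $g_x\ne1$ if and only if $x\in Z$. Moreover, $\ell\ge(1-\frac1p)|Z|$, and $\ell\ge\frac34|Z|$ if $p=2$. In particular, $2\ell>|Z|$.
\end{lem}

\begin{proof}
Use bars for images in the affine group of $V$. For $a\in P$, we have
\[a\circ x_{p'}=a+a(x)_{p'}=a(x)_{p'}\circ a'\]
with $a'\in P$. So $g_{a(x)}\bar P=\bar a\,g_x\bar P$. Since $\bar Q\cap\bar P=1$, this determines $g_{a(x)}$. If $g_x=1$, we get $g_{a(x)}=1$. If $a\in P_0$, we get $g_{a(x)}=g_x$, because the translations form a normal subgroup contained in $\bar P$.

Consider a $P_0$-orbit on which $g_x=g\ne1$. Its points $x$ with $g(v(x))\ne v(x)$ lie in $M$. The fixed space of $g$ has index at least $p$ in $V$. For $p=2$ the index is at least $4$, since $g$ has odd order. So the proportion of points of $M$ in this orbit is at least $1-\frac1p$, and at least $\frac34$ if $p=2$. In particular, this orbit lies in $Z$. Finally, the $g_x$ generate $\bar Q\ne1$, so $g_x\neq1$ for some, hence for all, $x\in Z$.
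\end{proof}

\begin{lem}\label{L:hyperplane}
Let $y\notin M$. If $g_y$ fixes a non-zero vector, for instance if $v(y)\ne0$, then each $\sigma_y$-cycle meets at most $|V|/p$ blocks.
\end{lem}

\begin{proof}
The linear part $A$ of $\sigma_y$ is the product of the commuting maps $A^e$ and $g_y=A^{1-e}$. The first one has $p$-power order, so it fixes a non-zero vector in the fixed space of the second. Thus $A-1$ is singular, and $A$ preserves a non-zero linear form. As $\sigma_y$ fixes $v(y)$, this form is also invariant under $\sigma_y$.
\end{proof}

In this section we use the generators $x_p$ instead of $x$. Put
\[X'_y=\{x\in X\mid x_p\cdot y\in M\},\qquad N'=\{y\notin M\mid X'_y\ne\emptyset\}\subseteq Z.\]
The set $N'$ is non-empty, since $M$ is not $P$-stable. For $y\in N'$, Lemma~\ref{L:rotation} shows that $X'_y$ is a union of $\sigma_y$-cycles with lengths divisible by $\ell$. As $x$ runs over one of them, $x_p\cdot y$ runs over $M$, where $\xi v$ is not constant. So, by \eqref{E:chi}, each of these cycles meets $S\subseteq M$. In particular, $X'_y\subseteq\Omega$.

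\begin{lem}\label{L:shape}
One has $M\cap B_0=\emptyset$. There is a set $C$, disjoint from $B_0$, such that for every $y\in N'$:
\begin{enumerate}
\item $v(y)=0$, and $\sigma_y$ acts on $V\setminus\{0\}$ as a single cycle;
\item $X'_y=C$, and $C$ is a single $\sigma_y$-cycle.
\end{enumerate}
Moreover, $C=M$ or $|V|=4$.
\end{lem}

\begin{proof}
\textbf{Case 1:} $\Omega=Z$. Suppose that $y\notin M$ and that $\sigma_y$ has a cycle of length at least $\ell$ inside $Z$. By Lemma~\ref{L:dense}, this cycle meets more than $|V|/2$ blocks. By Lemma~\ref{L:hyperplane}, $g_y$ has no non-zero fixed vector, and $v(y)=0$. Then $\sigma_y$ preserves $B_0$, so the cycle avoids $B_0$.

This applies to any $y\in N'$. As $2\ell>|Z|$, the set $X'_y$ is a single cycle of length $\ell$. It avoids $B_0$ and meets $M$. If it differs from $M$, it contains some $x\notin M$ with $y\cdot x\in M$. By Lemma~\ref{L:rotation}, the $\sigma_x$-cycle of $y$ then has length at least $\ell$. So $v(x)=0$ by the previous paragraph, a contradiction. Thus $X'_y=M$, and we take $C=M$.

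The $P_0$-orbit of $y$ meets every block $B_w$ with $w\ne0$. Its points there lie in $M$, since $g_y(w)\ne w$. So the $\sigma_y$-cycle $M$ meets all these blocks, which proves (1).

\smallskip
\noindent\textbf{Case 2:} $\Omega\ne Z$. By Lemma~\ref{L:dichotomy}, $M$ is not $Q$-stable and lies in a single $Q$-orbit. This orbit avoids $B_0$, since $Q$ preserves $B_0$ and $M\not\subseteq B_0$. Choose $y'\notin M$ and $x\in X$ with $z=x_{p'}\cdot y'\in M$. Then $v(y')\ne0$. The $\ell$ distinct points $x_j=\sigma_{y'}^{-j}(x)$, $0\le j<\ell$, satisfy $(x_j)_{p'}\cdot y'=U^j(z)$. Whenever $U^j(z)\notin B_{v(y')}$, we have $g_{x_j}\ne1$, so $x_j\in Z$. By Lemma~\ref{L:hyperplane}, at most $|Z|/p$ of the $x_j$ lie in $Z$. Hence
\[\frac{\ell}{|Z|}\le\frac1p+\frac1{|V|}.\]
Comparing with Lemma~\ref{L:dense}, we find $|V|=3$ or $|V|=4$. If $|V|=3$, then $S=D$ is a non-empty $Q$-stable subset of $M$. As $M$ lies in one $Q$-orbit, $M=S$ would be $Q$-stable. So $|V|=4$.

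Now $g_x$ has order $3$ for all $x\in Z$, and therefore $M=Z\setminus B_0$. Take $y\in N'$. Then $v(y)=0$, so $\sigma_y$ induces an element of $\mathrm{GL}_2(\Z/2\Z)$ whose order is divisible by $3$, hence equal to $3$. This is (1). Further, $x_p\cdot y\in M$ if and only if $x_p$ moves $0$. So $X'_y=D$, and we take $C=D$. By Lemma~\ref{L:S}, $|D|=\frac32|S|<2\ell$, so $D$ is a single $\sigma_y$-cycle. It meets $M$, so it avoids $B_0$.
\end{proof}

To obtain the contradiction, we compare two families of subsets of $V$:
\begin{align*}
L(z)&=\{F(jz)\mid j\in\Z\}&&\text{for }z\in M,\\
R(w)&=\{F(x)\mid x\in C\cap B_w\}&&\text{for }w\in V\setminus\{0\}.
\end{align*}
Clearly $0\in L(z)$. On the other hand $0\notin R(w)$, because for $x\in C$ the element $x_p$ does not preserve $B_0$.

Take $y\in N'$ and $x\in C\cap B_w$. Put $z=x_p\cdot y$ and $x_j=\sigma_y^{-j}(x)$. By \eqref{E:F},
\[F(x_p+jy)=x_p(F(jz))=\sigma_y^j(F(x_j)).\]
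The left-hand side depends only on $j$ modulo $|P|$. Since $|V|-1$ is prime to $p$, it already takes all its values when $j$ is restricted to one class $i$ modulo $|V|-1$. For such $j$, Lemma~\ref{L:shape} shows that $\sigma_y^j$ acts on $V$ as $\sigma_y^i$, and that $x_j$ runs over all points of $C$ in the block over $\sigma_y^{-i}(w)$. Therefore
\begin{equation}\label{E:LR}
x_p(L(z))=\sigma_y^i\big(R(\sigma_y^{-i}(w))\big)\qquad\text{for all }i.
\end{equation}
We draw two conclusions.
\begin{itemize}
\item One has $R(\sigma_y(w))=\sigma_y(R(w))$. So all the $R(w)$ have the same size $s$. Every $z\in M$ is of the form $x_p\cdot y$ with $x\in C$, so all the $L(z)$ have size $s$ too.
\item The set $L(z)$ depends only on the block of $z$. Indeed, let $z'\in M$ lie in the block of $z=x_p\cdot y$. Then $y'=x_p(z')$ lies in $B_0$, hence outside $M$, hence in $N'$. Formula \eqref{E:LR} with $i=0$, applied to $y$ and to $y'$, gives $x_p(L(z))=R(w)=x_p(L(z'))$.
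\end{itemize}
The set $M$ meets every block $B_w$ with $w\ne0$, as it is the image of the cycle $C$ under $x\mapsto x_p\cdot y$: in Case 1 above $M=C$, and in Case 2 $M=Z\setminus B_0$. We write $L_w$ for the common value of $L$ on $M\cap B_w$. Then $F(x)\in L_w\setminus\{0\}$ for all $x\in C\cap M\cap B_w$.

If $C=M$, this gives $R(w)\subseteq L_w\setminus\{0\}$, so $s\le s-1$, which is absurd.

There remains the case $|V|=4$. Since $S\subseteq M$, we have
\[R(w)\setminus\ker\xi\subseteq L_w\setminus\{0\}.\]
Comparing sizes, we see that every $R(w)$ contains the non-zero vector of $\ker\xi$. By $\sigma_y$-equivariance, $R(w)=V\setminus\{0\}$ for all $w$. So $s=3$, and $L(z)$ is the three-element set $\{0\}\cup(V\setminus\ker\xi)$ for all $z\in M$. But $z_{p'}\cdot z=U^{1-e}(z)$ lies in $M$, and \eqref{E:F} gives $L(z_{p'}\cdot z)=g_z^{-1}(L(z))$. The map $g_z$ has order $3$ and cannot preserve this set. This contradiction completes the proof of Theorem~\ref{T:cycle}.

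\section{Applications: (in)decomposability results}\label{S:applications}

We first deduce the remaining statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{T:prime}, assertion (3)]
Take for $V$ a primitive block system whose size is a power of $p$. Let $M$ be a cycle whose length $\ell$ is divisible by $p$ and coprime to all other cycle lengths. We must show that $\PP=(n)$ or $\PP=(2,1,1)$.

Write $|\GG|=mm'$, where $m$ is the largest divisor of $|\GG|$ all of whose prime factors divide $\ell$. Choose $k\ge1$ with $k\equiv1\pmod m$ and $k\equiv0\pmod{m'}$. All cycle lengths divide $|\GG|$, so the diagonal map $T^k$ of $(X,r^{(k)})$ has $M$ as its only non-trivial cycle. The permutation group $k\GG$ of this cabling contains $P$, hence is transitive on $V$. So Theorem~\ref{T:cycle} applies to $(X,r^{(k)})$.

If $M$ is a $k\GG$-orbit, then it is $P$-stable, and $M=X$ by Lemma~\ref{L:dichotomy}.

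Otherwise $\ell=p=2$, so $k\GG=P$ and $kx=x_p$. The $P$-orbit $Z$ containing $M$ has four elements. Moreover, by Example~\ref{EX:four}, the two points $y,y'$ of $Z\setminus M$ satisfy $y'_p\cdot y\in M$ and $y_p\cdot y'\in M$. It suffices to show that $X=Z$.

If $M$ is $Q$-stable, this follows from Lemma~\ref{L:dichotomy}. If not, $M$ lies in one $Q$-orbit. By Lemma~\ref{L:S}, we have $S\subseteq M$, and the two points of $M$ lie in different blocks. Neither of these blocks is $B_0$, since $Q$ preserves it. Hence $|V|=4$, and $v\colon Z\to V$ is a bijection. From $|D|=\frac32|S|$ we get $S=M$ and $|D|=3$. One of the points $y,y'$, say $y$, lies in $B_0$. Then $y'_p\cdot y\in M$ shows that $y'_p$ moves $0$, that is, $y'\in D$. So $D=M\cup\{y'\}\subseteq Z$. Since $D$ is $Q$-stable and $\GG=P\circ Q$ is transitive, we obtain $X=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:coprime}]
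The necessity follows from assertions (1) and (3) of Theorem~\ref{T:prime}. The partition $(n)$ is realised by $r(x,y)=(y-1,x+1)$ on $\Z/n\Z$, and $(2,1,1)$ by Example~\ref{EX:four}. The uniqueness follows from Theorem~\ref{T:cycle}, applied to the identity map of $X$.
\end{proof}

Let us compare Theorem~\ref{T:prime} with the decomposability theorems of \cite{LRV}. In each item, $p$ is a primitive prime of an indecomposable solution.
\begin{enumerate}
\item Let $n$ be square-free. By assertion (2), $p$ divides all terms of $\PP$. When $n$ is a product of two primes, this implies \cite[Theorems C and F]{LRV}. In the square-free case the existence of such a prime also follows from \cite{CO}, whereas assertion (2) only requires $p^2\nmid n$.
\item Let $n=ab$ and $\PP=(a,c,c')$, where $a,b,c,c'$ are pairwise coprime, except possibly for the pair $c,c'$. It is shown in \cite[Theorem D]{LRV} that $b\le a+c$. In fact there is no such solution. Indeed, assertion (1) gives $p\mid a$. Then assertion (3) gives $\PP=(2,1,1)$, so $a=b=2$, and these numbers are not coprime.
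\item Let $n=2d$ with $d$ odd, and $\PP=(2a,b,c)$ with $\gcd(2d,abc)=1$ and $b\le c$. It is shown in \cite[Theorem E]{LRV} that $2a+b=c$. Again there is no such solution: assertion (1) gives $p=2$, and then assertion (2) forces $b$ to be even.
\end{enumerate}

The Camp-Mora--Sastriques theorem provides a prime factor of $n$ dividing one term of $\PP$. A common factor of two terms divides $|T|$, so Theorem~\ref{T:coprime} often provides a second term.

\begin{cor}\label{C:two}
Consider an indecomposable solution with $\PP\ne(n)$ and $\PP\neq(2,1,1)$. If every prime factor of $|T|$ divides $n$, then some prime factor of $n$ divides at least two terms of $\PP$. \qed
\end{cor}

\begin{rem}
The assumption on $|T|$ is not automatic, as the solution with $\PP=(2,6)$ in \cite{RV,LRV} shows. By Theorem~\ref{T:prime}(2), it can be dropped when some primitive prime $p$ satisfies $p^2\nmid n$. The conclusion also holds for all the $T$-partitions of size at most $10$ tabulated in \cite{RV}. We have not been able to remove the assumption in general. The difficulty is that cabling away a prime shared by two cycles splits both of them, so that Theorem~\ref{T:cycle} no longer applies.
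\end{rem}

\end{document}
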